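\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{indentfirst}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BN}{\mathbb N}
\newcommand{\BE}{\mathbb E}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the Law of the Iterated Logarithm\\ for random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The law of the iterated logarithm (LIL) describes the largest fluctuations of a
sum of iid random variables. Ferber, Montealegre and Vu extended it to the number
of copies of a fixed subgraph in a random graph, to the logarithms of the numbers
of perfect matchings and Hamilton cycles, and to the number of Hamilton cycles in
a random $k$-uniform hypergraph with $k\ge 4$.

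We derive all of these results from one short lemma. It compares the count with a
product of independent random variables, and its input is an upper bound on the
overlap of two random copies of the object being counted. The same argument
settles the case $k=3$, which Ferber, Montealegre and Vu left open.
\end{abstract}

\section{Introduction}

Let $T_j$ be the sum of the first $j$ terms of a bounded iid sequence with mean
$0$ and variance $1$. By the \emph{central limit theorem} (CLT), $T_j/\sqrt j$
tends in distribution to $N(0,1)$. The extreme values along a single realization
are slightly larger: by the \emph{law of the iterated logarithm} (LIL) of Khinchin
\cite{Khinchin} and Kolmogorov \cite{Kolmogorov},
\begin{equation}\label{classical}
\limsup_{j\to\infty}\frac{T_j}{\sqrt{2j\log\log j}}=1
\qquad\text{almost surely.}
\end{equation}

To ask for such a law in a random graph, one needs graphs of all sizes on one
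probability space. Fix $p\in(0,1)$ and $k\ge 2$, and declare the $k$-subsets of
$\BN$ to be edges independently with probability $p$. The hypergraph induced on
$[n]=\{1,\dots,n\}$ is denoted by $H^k(n,p)$, or by $G(n,p)$ if $k=2$. Likewise,
$B(n,p)$ is induced by the first $n$ vertices on each side of one infinite random
bipartite graph with edge probability $p$.

The limit distributions of the basic counting functions have long been known. The
number of copies of a fixed graph is asymptotically normal (see Ruci\'nski
\cite{Rucinski}), while the numbers of perfect matchings and Hamilton cycles are
asymptotically log-normal (Janson \cite{Janson}; see also Gao \cite{Gao}). The
corresponding LILs, which are the next three theorems, are due to Ferber,
Montealegre and Vu \cite{FMV}; the second also appears in \cite{FMV2}. Our purpose
is to give them a simple common proof. In each statement $\mu_n$ and $\sigma_n^2$
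are the mean and the variance of $X_n$.

\begin{theorem}\label{thm:fixed}
Fix a graph $H$ with at least one edge, and let $X_n$ count its copies in
$G(n,p)$. Almost surely,
\[
\limsup_{n\to\infty}\frac{X_n-\mu_n}{\sigma_n\sqrt{2\log\log n}}=1.
\]
\end{theorem}

For the two spanning structures, the law holds on the logarithmic scale.

\begin{theorem}\label{thm:pm}
Let $X_n$ count the perfect matchings of $B(n,p)$. Almost surely,
\[
\limsup_{n\to\infty}
\frac{\log X_n-\log(n!\,p^n)+\frac{1-p}{2p}}
{\sqrt{\frac{1-p}{p}}\sqrt{2\log\log n}}=1.
\]
\end{theorem}

\begin{theorem}\label{thm:ham}
Let $X_n$ count the Hamilton cycles of $G(n,p)$. Almost surely,
\[
\limsup_{n\to\infty}
\frac{\log X_n-\log\left(\frac{(n-1)!}{2}\,p^n\right)+\frac{1-p}{p}}
{\sqrt{\frac{2(1-p)}{p}}\sqrt{2\log\log n}}=1.
\]
\end{theorem}

We turn to hypergraphs. Let $0\le \ell<k$ and let $n$ be a multiple of $k-\ell$.
A \emph{Hamilton $\ell$-cycle} is obtained by arranging $[n]$ around a circle and
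taking as edges the arcs of $k$ consecutive vertices that begin at every
$(k-\ell)$-th position. It is called \emph{loose} if $\ell=1$.

\begin{theorem}\label{thm:hyper}
Fix $k\ge 3$ and $0\le\ell<k$, and let $X_n$ count the Hamilton $\ell$-cycles of
$H^k(n,p)$. As $n\to\infty$ through the multiples of $k-\ell$, the variable
$(X_n-\mu_n)/\sigma_n$ tends in distribution to $N(0,1)$, and almost surely
\[
\limsup_{n\to\infty}\frac{X_n-\mu_n}{\sigma_n\sqrt{2\log\log n}}=1.
\]
\end{theorem}

In \cite{FMV}, where the details are given for loose cycles, the CLT is proved for
$k\ge3$ and the LIL for $k\ge4$. The LIL for $k=3$ is posed there as an open
problem.

Let us recall how the earlier proofs go. In \cite{FMV}, Theorem \ref{thm:fixed}
comes from a normal approximation for dependent summands and a maximal inequality.
The upper bounds in Theorems \ref{thm:pm} and \ref{thm:ham} come from moments of
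order $\log n$ in the models with a prescribed number of edges. For these one has
to count unions of logarithmically many matchings or cycles, using Bregman's
inequality or inclusion--exclusion. The lower bounds use estimates from the proofs
in \cite{Janson}. James, Larson, Montealegre and Salmon \cite{JLMS} later treated
spanning trees along the same lines.

Like these authors, we compare a spanning count with the number of edges. We do so
by subtracting from $X_n/\mu_n$ an explicit product of independent factors, one
for each possible edge. The second moment of the difference is a sum of three
simple terms, and for matchings and Hamilton cycles it is $O(1/n)$. This is not
summable. However, Bonami's inequality bounds the \emph{fourth} moment by the
square of the same expression, with one constant enlarged. The resulting bound
$O(1/n^2)$ is summable, and it gives both halves of the LIL at once. We never
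look at more than two matchings or cycles at a time. Apart from the classical CLT
and LIL, we use only the Borel--Cantelli lemma and standard inequalities.

The ingredients have a history. Orthogonal expansions of these counts were used
by Janson \cite{Janson} and, for permanents, by Rempa{\l}a and Weso{\l}owski
\cite{RW}. The idea of compensating by a factor exponential in the number of edges
is also in \cite{Janson}. Second moments of counts reweighted in this way were
recently computed by Addario-Berry, Angel, Lugosi, R\'acz and Schramm \cite{AALRS}
and by Koehler and Leung \cite{KL}. Bounding a higher moment of a partition
function by a second moment with a larger parameter is a familiar use of
hypercontractivity in the study of directed polymers; see Caravenna, Sun and
Zygouras \cite{CSZ}. Our contribution is to apply this last device to the
difference described above, which leads to \eqref{key}.

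\vskip2mm

\noindent{\bf Notation.} The index $n$ runs through the large multiples of a fixed
integer $d$, where $d=k-\ell$ in Theorem \ref{thm:hyper} and $d=1$ otherwise.
Implied constants may depend on $p$, $k$ and $H$. An almost sure estimate is meant
to hold from some random index on.
\begin{itemize}
\item $\mathcal E_n$ is the set of possible edges and $N=N_n$ is its size. Thus
$N=\binom nk$ or $N=n^2$. A subgraph is identified with its set of edges.
\item $t_e$ is the indicator that the edge $e$ is present, and
$E_n:=\sum_{e\in\mathcal E_n}t_e$.
\item $\lambda:=(1-p)/p$ and $b:=4/p^2$. Note that $\lambda\le b$.
\item $\xi_e:=t_e/p-1$. These variables are independent, take the values $-1$ and
$\lambda$, and have mean $0$ and variance $\lambda$. We put
$\xi_S:=\prod_{e\in S}\xi_e$.
\item $X^*:=(X-\BE X)/\sqrt{\Var X}$ and $\|X\|_4:=(\BE X^4)^{1/4}$.
\item $(n)_s:=n(n-1)\cdots(n-s+1)$.
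\end{itemize}

{\bf Organization of the paper.} Section \ref{sec:tools} states two standard facts
and the comparison lemma. Sections \ref{sec:fixed}--\ref{sec:hyper} deduce the
four theorems by checking the hypothesis of that lemma, and Section
\ref{sec:moment} proves the lemma. The two standard facts are proved in the
appendix.

\section{Tools}\label{sec:tools}

The first tool says that \eqref{classical} is not affected by revealing the edges
in batches.

\begin{lemma}\label{lem:edges}
For either choice of sign, almost surely
\[
\limsup_{n\to\infty}\frac{\pm E_n^*}{\sqrt{2\log\log n}}=1.
\]
In particular, $E_n^*=O(\sqrt{\log\log n})$ almost surely.
\end{lemma}

The second is the easiest case of Bonami's hypercontractive inequality
\cite{Bonami}, in a version for biased bits (see \cite[Chapters 9 and
10]{ODonnell}).

\begin{lemma}\label{lem:bonami}
For any real numbers $(a_S)_{S\subseteq\mathcal E_n}$,
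\[
\Big\|\sum_S a_S\xi_S\Big\|_4^2\le\sum_S b^{|S|}a_S^2.
\]
\end{lemma}

For the main tool we need a common setting. For each $n$, let $\mathcal F_n$ be a
nonempty family of subsets of $\mathcal E_n$, all of size $m=m(n)\ge1$, such that
every element of $\mathcal E_n$ lies in the same number of members. By symmetry,
the families counted in our four theorems are of this kind. Let $X_n$ be the
number of members all of whose edges are present, so that
$\mu_n=|\mathcal F_n|p^m$. Choose $F,F'\in\mathcal F_n$ independently and
uniformly, and put
\[
Z:=|F\cap F'|,\qquad \theta:=\BE Z=\frac{m^2}{N},\qquad
\pi(S):=\Pr[S\subseteq F'].
\]
Since $(1+b)^Z=\sum_{S\subseteq F\cap F'}b^{|S|}$, we have
\begin{equation}\label{overlap}
\BE(1+b)^Z=\sum_{S\subseteq\mathcal E_n}b^{|S|}\pi(S)^2
=\BE\sum_{S\subseteq F}b^{|S|}\pi(S).
\end{equation}
In either sum, the sets with $|S|\le1$ contribute exactly $1+b\theta$.

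If $Z$ were Poisson, \eqref{overlap} would equal $\ee^{b\theta}$. The next lemma,
proved in Section \ref{sec:moment}, asks only that it be not much larger.

\begin{lemma}[Comparison lemma]\label{lem:main}
Suppose that $\theta=O(1)$ and
\begin{equation}\label{hyp}
\BE(1+b)^Z\le \ee^{b\theta}+O(\theta/n).
\end{equation}
Then the following hold almost surely.
\begin{enumerate}[$(a)$]
\item $X_n>0$ for all large $n$, and
\[
\frac{\log X_n-\log\mu_n+\lambda\theta/2}{\sqrt{\lambda\theta}}
=E_n^*+O(n^{-1/6}).
\]
\item If moreover $\theta=O(1/n)$, then $X_n^*=E_n^*+O(n^{-1/6})$.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem \ref{thm:fixed}}\label{sec:fixed}

Deleting isolated vertices of $H$, or labeling the copies, multiplies $X_n$ by a
deterministic factor and leaves $X_n^*$ unchanged. So we may assume that $H$ has
$m$ edges and no isolated vertices, and take $\mathcal F_n$ to be the family of
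its copies in the complete graph on $[n]$. Then $\theta=\Theta(n^{-2})$.

If $Z\ge2$, then $F$ and $F'$ have at least three common vertices, an event of
probability $O(n^{-3})=O(\theta/n)$. Hence
\[
\BE(1+b)^Z\le 1+b\,\BE Z+(1+b)^m\Pr[Z\ge2]\le\ee^{b\theta}+O(\theta/n).
\]
The theorem follows from Lemmas \ref{lem:main}$(b)$ and \ref{lem:edges}. \qed

\section{Proof of Theorem \ref{thm:pm}}\label{sec:pm}

Here $m=n$, $N=n^2$, $\theta=1$ and $\mu_n=n!\,p^n$. A matching $S$ with $s$ edges
extends to $(n-s)!$ perfect matchings, so $\pi(S)=1/(n)_s$. By \eqref{overlap},
\[
\BE(1+b)^Z=\sum_{s=0}^n\binom ns\frac{b^s}{(n)_s}
=\sum_{s=0}^n\frac{b^s}{s!}\le\ee^b.
\]
The theorem follows from Lemmas \ref{lem:main}$(a)$ and \ref{lem:edges}. \qed

\section{Proof of Theorem \ref{thm:ham}}\label{sec:ham}

Here $m=n$, $N=\binom n2$, $\theta=2n/(n-1)$ and $\mu_n=\frac{(n-1)!}2p^n$.

Of the $(n-1)!$ directed Hamilton cycles on $[n]$, at most $(n-1-s)!$ contain a
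given set of $s<n$ directed edges. Indeed, there are none unless these edges form
disjoint directed paths, and in that case we contract the paths. A set $S$ of $s$
edges has $2^s$ orientations, so $\pi(S)\le 2^s/(n-1)_s$ for $s<n$. Treating $S=F$
separately in \eqref{overlap}, we get
\[
\BE(1+b)^Z\le\sum_{s=0}^{n-1}\binom ns\frac{(2b)^s}{(n-1)_s}+\frac{2b^n}{(n-1)!}
=\sum_{s=0}^{n-1}\frac{(2b)^s}{s!}\Big(1+\frac{s}{n-s}\Big)+O(1/n).
\]
For $0\le s<n$ we have $(s+1)(n-s)\ge n$, and so $s/(n-s)\le s(s+1)/n$. The right
side is therefore at most $\ee^{2b}+O(1/n)$. As $\theta\ge2$, this proves
\eqref{hyp}. Since $\theta\to2$, the theorem follows from Lemmas
\ref{lem:main}$(a)$ and \ref{lem:edges}. \qed

\section{Proof of Theorem \ref{thm:hyper}}\label{sec:hyper}

Here $m=n/(k-\ell)$ and $\theta=\Theta(n^{2-k})=O(1/n)$. Once \eqref{hyp} is
verified, Lemma \ref{lem:main}$(b)$ shows that $X_n^*-E_n^*\to0$ almost surely, so
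that $X_n^*$ inherits both the CLT and the LIL from $E_n^*$. By \eqref{overlap},
it suffices to prove that for a fixed Hamilton $\ell$-cycle $F$,
\begin{equation}\label{hypergoal}
\sum_{S\subseteq F,\ |S|\ge2}b^{|S|}\pi(S)=O(n^{1-k}).
\end{equation}

Suppose that $S\subseteq F$ has $s$ edges, covers $v$ vertices and has $c$
connected components. Then $\pi(S)$ is the probability that a uniformly random
injection of these $v$ vertices into $[n]$ maps every edge of $S$ onto an edge of
$F$. List the edges of each component so that every edge but the first meets an
earlier one. There are at most $n$ choices for the image of a first edge, at most
$2k$ for the image of each later edge, and $k!$ ways to map an edge onto its
image. Since $(n)_v\ge(n!)^{v/n}\ge(n/\ee)^v$ and $v\le ks$,
\[
\pi(S)\le\frac{n^c(2k\cdot k!)^s}{(n)_v}\le C^sn^{c-v},
\qquad\text{where } C:=2k\cdot k!\,\ee^k.
\]

The sets with $c=1$ and $v=n$ contribute at most $(2bC)^nn^{1-n}=o(n^{1-k})$ to
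\eqref{hypergoal}. In any other $S$, each component covers a proper arc of the
circle that defines $F$. Along this arc, each edge after the first begins at most
$k-1$ positions after its predecessor and brings in a new vertex. This has two
consequences. First, $v\ge kc+(s-c)$. Second, there are at most $n^ck^s$ such sets
with given $s$ and $c$: we name the first edge of each component, and for each
edge we either give the distance to the next one or say that its component ends.
As $k\ge3$ and $c\ge1$, these sets contribute at most
\[
(kbC)^sn^{2c-v}\le(kbC)^sn^{-s-(k-3)c}\le n^{3-k}\Big(\frac{kbC}{n}\Big)^s.
\]
Summing over $s\ge2$ and $1\le c\le s$ gives \eqref{hypergoal}. \qed

\section{A Fourth-moment Estimate}\label{sec:moment}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Let $q:=m/N$ be the probability that $F$ contains a given edge. Then
$\theta=mq=Nq^2$, and $q=\sqrt{\theta/N}=O(1/n)$ because $N\ge\binom n2$. We
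compare the two random variables
\begin{align*}
W&:=\frac{X_n}{\mu_n}
=\frac1{|\mathcal F_n|}\sum_{F\in\mathcal F_n}\prod_{e\in F}(1+\xi_e)
=\sum_{S\subseteq\mathcal E_n}\pi(S)\,\xi_S,\\
L&:=\prod_{e\in\mathcal E_n}(1+q\xi_e)
=\sum_{S\subseteq\mathcal E_n}q^{|S|}\,\xi_S.
\end{align*}
Thus $L$ is what $W$ would be if $F$ picked its edges independently.

\vskip2mm
\noindent{\bf Estimating $W-L$.} Apply Lemma \ref{lem:bonami} and expand the
square:
\begin{equation}\label{key}
\begin{split}
\|W-L\|_4^2&\le\sum_S b^{|S|}\big(\pi(S)-q^{|S|}\big)^2\\
&=\BE(1+b)^Z-2(1+bq)^m+(1+bq^2)^N.
\end{split}
\end{equation}
The first term comes from \eqref{overlap}, and the second from
$\sum_S(bq)^{|S|}\pi(S)=\BE\sum_{S\subseteq F}(bq)^{|S|}=(1+bq)^m$. Now
\[
(1+bq)^m=\ee^{b\theta+O(\theta q)}=\ee^{b\theta}+O(\theta/n)
\qquad\text{and}\qquad (1+bq^2)^N\le\ee^{b\theta}.
\]
Together with \eqref{hyp}, this gives $\|W-L\|_4^2=O(\theta/n)$, that is,
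$\BE(W-L)^4=O(\theta^2/n^2)$. By Markov's inequality,
\[
\Pr\big[\,|W-L|>\sqrt\theta\,n^{-1/5}\big]=O(n^{-6/5}).
\]
This is summable, so by the Borel--Cantelli lemma, almost surely
\begin{equation}\label{close}
|W-L|\le\sqrt\theta\,n^{-1/5}\quad\text{for all large }n.
\end{equation}
From now on we fix an outcome for which \eqref{close} holds and, as Lemma
\ref{lem:edges} allows, $E_n^*=O(\sqrt{\log\log n})$.

\vskip2mm
\noindent{\bf Proof of $(a)$.} Put $A:=q\sum_e\xi_e=\sqrt{\lambda\theta}\,E_n^*$.
As $\xi_e\in\{-1,\lambda\}$, we have $\xi_e^2=\lambda+(\lambda-1)\xi_e$. Taylor's
formula gives
\begin{align*}
\log L&=q\sum_e\xi_e-\frac{q^2}2\sum_e\xi_e^2+O(Nq^3)\\
&=A-\frac{\lambda\theta}2+O(q|A|+q\theta)
=A-\frac{\lambda\theta}2+O(\sqrt\theta\,n^{-1/2}).
\end{align*}
In particular $\log L=O(\sqrt{\log\log n})$, so $1/L=n^{o(1)}$. Dividing
\eqref{close} by $L$, we get $W/L=1+O(\sqrt\theta\,n^{-1/6})$. Hence $W>0$ for
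large $n$, and
\begin{equation}\label{logW}
\log W=A-\frac{\lambda\theta}2+O(\sqrt\theta\,n^{-1/6}),
\end{equation}
which is $(a)$.

\vskip2mm
\noindent{\bf Proof of $(b)$.} If $\theta=O(1/n)$, then both $\theta$ and $A^2$
are $O(\sqrt\theta\,n^{-1/6})$. Exponentiating \eqref{logW} yields
\[
W-1=\sqrt{\lambda\theta}\,\big(E_n^*+O(n^{-1/6})\big).
\]
The $\xi_S$ are orthogonal and $\BE\xi_S^2=\lambda^{|S|}$, so
$\Var W=\lambda\theta+\sum_{|S|\ge2}\lambda^{|S|}\pi(S)^2$. Since $\lambda\le b$,
it follows from \eqref{overlap} and \eqref{hyp} that the last sum is at most
\[
\BE(1+b)^Z-1-b\theta\le\ee^{b\theta}-1-b\theta+O(\theta/n)=O(\theta/n).
\]
Thus $\Var W=\lambda\theta(1+O(1/n))$, and
$X_n^*=(W-1)/\sqrt{\Var W}=E_n^*+O(n^{-1/6})$.
\end{proof}

\section{Appendix}

Both arguments below are standard.

\begin{proof}[Proof of Lemma \ref{lem:edges}]
Enumerate the possible edges so that each $\mathcal E_n$ is an initial segment,
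and let $T_j$ be the sum of $(t_e-p)/\sqrt{p(1-p)}$ over the first $j$ of them.
Then $E_n^*=T_{N_n}/\sqrt{N_n}$.

Hoeffding's inequality \cite{Hoeffding} states that a sum of $r$ independent
centered variables with values in $[-K,K]$ has absolute value at least $x>0$ with
probability at most $2\exp(-x^2/(2rK^2))$. Since $N_{n+d}-N_n=O(N_n/n)$, a union
bound gives
\[
\Pr\big[\,|T_j-T_{N_n}|\ge\sqrt{N_n}\ \text{ for some } N_n<j\le N_{n+d}\big]
\le 2N_{n+d}\,\ee^{-\Omega(n)}.
\]
This is summable. So almost surely, for all large $n$ and all
$N_n\le j\le N_{n+d}$, we have $|T_j/\sqrt{N_n}-E_n^*|\le1$. In the same range,
$j\log\log j=(1+o(1))N_n\log\log n$. The lemma now follows from \eqref{classical},
applied to $T_j$ and to $-T_j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bonami}]
We use induction on the number of variables occurring in $f=\sum_Sa_S\xi_S$. For
constant $f$ there is equality. Otherwise write $f=g+\xi_eh$, where $g$ and $h$ do
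not involve $\xi_e$, and put $x:=\|g\|_4$ and $y:=\|h\|_4/p$. In the expansion of
$\BE f^4$, the term $4\BE[g^3h\xi_e]$ vanishes by independence. We bound the other
terms using $|\xi_e|\le1/p$ and H\"older's inequality, and then use
$4xy^3\le2x^2y^2+2y^4$:
\[
\BE f^4\le x^4+6x^2y^2+4xy^3+y^4\le x^4+8x^2y^2+3y^4\le(x^2+4y^2)^2.
\]
Hence $\|f\|_4^2\le\|g\|_4^2+b\|h\|_4^2$, and the induction hypothesis for $g$ and
$h$ completes the proof.
\end{proof}

\end{document}
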